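\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asum}[thm]{Assumption}

\title[Exact lifespan for NLW with spatial derivatives]
{Exact asymptotics of the lifespan for semilinear wave equations with spatial derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Glassey exponent, Semilinear wave equation, Blow-up, Lifespan, Radiation field}
\subjclass[2020]{35L71, 35B33, 35B40, 35B44}

\begin{document}

\begin{abstract}
We consider $\Box u=|\nabla_xu|^p$ in $n\ge2$ space dimensions, for $1<p\le (n+1)/(n-1)$, with nonzero smooth compactly supported data of size $\ep$ and no sign condition. We determine the lifespan up to a factor $1+o(1)$ as $\ep\to0$. At the critical power this gives both constants in $T(\ep)\sim c_1\exp(c_2\ep^{1-p})$. No symmetry is needed if $n\le3$, or if $n=4$ and $p>3/2$; otherwise the data are radial. In every dimension and without symmetry, we also show that there is no global classical solution, whatever the size of the data.
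\end{abstract}

\maketitle

\section{Introduction}
Fix $n\ge2$ and $1<p\le p_c(n):=\frac{n+1}{n-1}$. This paper concerns the lifespan $T(\ep)$ of the solution to
\begin{equation}\label{eq-main}
\left\{\begin{aligned}
&\Box u:=(\pa_t^2-\Delta)u=|\nabla u|^p, &&(t,x)\in(0,T)\times\R^n,\\
&u(0,x)=\ep f(x),\quad \pa_tu(0,x)=\ep g(x), &&x\in\R^n,
\end{aligned}\right.
\end{equation}
where $\nabla=\nabla_x$ and $f,g\in C_c^\infty(\R^n)$. We write $x=r\omega$ with $\omega\in\Sp$, and
\[
m=\frac{n-1}2,\qquad a=m(p-1)\in(0,1],\qquad \Phi(t)=\int_0^t(1+\tau)^{-a}d\tau .
\]
The critical power corresponds to $a=1$.

A formal computation indicates what to expect. At large times that are still short compared with the lifespan, $w=\frac12r^m(u_t-u_r)$ is close to $\ep W_0(r-t,\omega)$, where $W_0$ is the radiation field of the data. Afterwards it should follow $2w'=t^{-a}|w|^p$ along outgoing rays. This suggests
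\begin{equation}\label{eq-guess}
\lim_{\ep\to0^+}\ep^{p-1}\Phi(T(\ep))=\tau_*:=\frac{2}{(p-1)M^{p-1}},\qquad M:=\max W_0 .
\end{equation}
When $a=1$, even \eqref{eq-guess} leaves $T(\ep)$ undetermined by a factor $\exp(o(\ep^{1-p}))$.

We recall what is known. Blow-up for suitable data is due to Sideris \cite{Sid} for $(n,p)=(3,2)$, to Schaeffer \cite{Sch} for $(n,p)=(2,3)$, and to Rammaha \cite{Ram} in most other cases. Shao-Takamura-Wang \cite{STW} covered all $n\ge2$ and $1<p\le p_c(n)$, and proved
\begin{equation}\label{eq-order}
\varlimsup_{\ep\to0^+}\ep^{p-1}\Phi(T(\ep))<\infty
\end{equation}
for radial non-negative data such that $f$ has positive mass near the edge of the support. Their critical argument was shortened in \cite{SST}. Recently Maeder-Wolland and Takamura \cite{MT} obtained \eqref{eq-order} without symmetry, under the sign condition $\iint(f+g)e^{x\cdot\omega}d\omega dx>0$, and they also treated spatial weights. For radial data, lower bounds of the same order are contained in Hidano-Wang-Yokoyama \cite{HWY} and Fang-Wang \cite{FW}. For $n=1$, see \cite{STT,LRST}.

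Constants like $\tau_*$ originate in the lower bounds of John \cite{J87} and H\"ormander \cite{Hor} for quasilinear equations. We refer to Alinhac \cite{Ali} for their sharpness, and to Godin \cite{God} for semilinear equations in the plane. These works deal with smooth nonlinearities and $n=2,3$. Kaabi \cite{Kaa} found the exact limit for a different derivative nonlinearity when $n=1$. In another direction, John \cite{J81} proved that every nonzero solution of $\Box u=u_t^2$ in $\R^{1+3}$ with compactly supported data blows up.

Our purpose is to remove the sign conditions for \eqref{eq-main} and to replace \eqref{eq-order} by an asymptotic formula for $T(\ep)$ itself. In the critical cases this requires the term after the leading one in \eqref{eq-guess}. We also prove the analog of John's theorem for \eqref{eq-main}, in all dimensions.

\section{Preliminaries and main results}
\begin{asum}\label{asum}
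Throughout, $n\ge2$ and $1<p\le p_c(n)$. The data $f,g\in C_c^\infty(\R^n)$ are real, supported in $\{|x|\le R\}$, and not both zero.
\end{asum}

A \emph{weak solution} on $[0,T)$ is a function $u\in L^1_{loc}([0,T)\times\R^n)$ that vanishes for $|x|>t+R$, has $\nabla u\in L^p_{loc}([0,T)\times\R^n)$, and satisfies
\[
\iint\big(u\,\Box\varphi-|\nabla u|^p\varphi\big)dxdt=\ep\int\big(g\varphi(0)-f\varphi_t(0)\big)dx,\qquad\varphi\in C_c^\infty([0,T)\times\R^n).
\]
We construct unique solutions in the following two cases. Let $p_0=\min\{p,2\}$.
\begin{itemize}
\item[(I)] $p>m$, and the data are arbitrary. This covers all $p$ if $n=2,3$, and $3/2<p\le p_c(4)$ if $n=4$. Fix $s$ with $\max\{p_0,\frac32,\frac n2\}<s<p_0+\frac12$.
\item[(II)] $p\le m$ (so $n\ge4$), and the data are radial. Put $s=1$.
\end{itemize}
In particular, radial data are allowed for every $n$ and $p$.

\begin{defn}[Lifespan]
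In cases (I) and (II), a strong solution is a weak solution in $C([0,T);H^{s+1})\cap C^1([0,T);H^s)$, radial in case (II). The lifespan $T(\ep)$ is the existence time of the unique maximal strong solution; see Lemma \ref{lem-local}.
\end{defn}

Let $\mathcal R\phi(\sigma,\omega)=\int_{x\cdot\omega=\sigma}\phi\,dS$ be the Radon transform, and set
\[
\J\phi=(2\pi)^{-m}(-\pa_\sigma)^m\mathcal R\phi,\qquad W_0=\tfrac12(\J g-\pa_\sigma\J f).
\]
For even $n$ we use $(-\pa_\sigma)^{-1/2}H(\sigma)=\pi^{-1/2}\int_\sigma^\infty(\rho-\sigma)^{-1/2}H(\rho)d\rho$. This is the translation representation of Lax and Phillips \cite{LP}, and $-W_0$ is the $\sigma$-derivative of Friedlander's radiation field. The Fourier transform of $\J\phi$ in $\sigma$ is $(2\pi)^{-m}(-i\lambda)^m\hat\phi(\lambda\omega)$. By Plancherel's theorem and parity, $\J:L^2(\R^n)\to L^2(\R\times\Sp)$ satisfies
\begin{equation}\label{eq-J}
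\J^*\J=2,\qquad \J^*\omega_j\J=0,\qquad \J\pa_j=\omega_j\pa_\sigma\J .
\end{equation}
If $\phi$ is supported in $B_\rho=\{|x|\le\rho\}$, the definition gives
\begin{equation}\label{eq-tail}
|\J\phi(\sigma,\omega)|\le C|\sigma|^{-m-1}\|\phi\|_{L^1}\qquad\text{for }|\sigma|\ge2\rho .
\end{equation}
Thus $W_0$ is smooth, nonzero, decays at infinity, and has $\int W_0\,d\sigma=0$. Hence \emph{$M=\max W_0$ is positive for all admissible data}, and $\{W_0=M\}$ is compact.

Let $u_0$ be the free wave with data $(f,g)$, and let $u_1$ solve $\Box u_1=|\nabla u_0|^p$ with zero data. For a function $v(t,x)$, put
\[
w_v(t,\sigma,\omega)=\tfrac12r^m(v_t-v_r)(t,r\omega)\big|_{r=t+\sigma}.
\]

\begin{thm}[Critical cases]\label{thm-crit}
Let $p=p_c(n)$. Suppose that $n\le4$ or that the data are radial. Then
\[
W_1=\lim_{t\to\infty}\big(w_{u_1}(t)-\tfrac12|W_0|^p\ln t\big)
\]
exists locally uniformly on $\R\times\Sp$. With $M_1=\max_{\{W_0=M\}}W_1$, we have
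\begin{equation}\label{eq-crit}
\lim_{\ep\to0^+}T(\ep)\exp\Big(-\frac{n-1}{(M\ep)^{p-1}}\Big)=\exp\Big(-\frac{2M_1}{M^p}\Big).
\end{equation}
\end{thm}

\begin{thm}[Subcritical cases]\label{thm-sub}
Let $p<p_c(n)$. Suppose that $p>m$ or that the data are radial. Then there is $\delta>0$ such that, as $\ep\to0^+$,
\begin{equation}\label{eq-sub}
T(\ep)=\Big(\frac{2-(n-1)(p-1)}{(p-1)(M\ep)^{p-1}}\Big)^{\frac2{2-(n-1)(p-1)}}\big(1+O(\ep^\delta)\big).
\end{equation}
\end{thm}

The next two results hold in every dimension without symmetry.

\begin{thm}[Arbitrary amplitude]\label{thm-all}
Let $\ep>0$ be arbitrary. Then \eqref{eq-main} has no global weak solution with $\nabla u\in L^\infty_{loc}([0,\infty)\times\R^n)$. Moreover, $T(\ep)<\infty$ in both cases (I) and (II).
\end{thm}

\begin{thm}[Weak solutions]\label{thm-weak}
Let $u_\ep$ be weak solutions of \eqref{eq-main} on $[0,T_\ep)$. Assume that, for each fixed $t>0$,
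\begin{equation}\label{eq-H}
\int_0^{\min\{t,T_\ep\}}\!\!\int|\nabla u_\ep|^pdxd\tau=o(\ep)\qquad(\ep\to0^+).
\end{equation}
Then $\varlimsup_{\ep\to0^+}\ep^{p-1}\Phi(T_\ep)\le\tau_*$.
\end{thm}

\begin{rem}\label{rem-class}
Formulas \eqref{eq-crit} and \eqref{eq-sub} also hold for the existence time of any weak solution that extends the strong one. So they do not depend on $s$, and they apply to the radial $H^2$ lifespan used in \cite{STW}.
\end{rem}

\begin{rem}
For non-radial data with $p\le m$ we do not construct solutions, and we prove no lower bound. There Theorem \ref{thm-weak} gives only the upper half of \eqref{eq-guess}. Its hypothesis involves bounded times only. It holds, with $O(\ep^p)$ in place of $o(\ep)$, if the energy norm of $u_\ep$ is $O(\ep)$ on bounded time intervals.
\end{rem}

From now on we divide $u$ by $\ep$, so that the data are $(f,g)$ and
\begin{equation}\label{eq-kappa}
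\Box u=\kappa N,\qquad N=|\nabla u|^p,\qquad\kappa=\ep^{p-1}.
\end{equation}
We write $\pa=(\pa_t,\nabla)$ and $p'=p/(p-1)$. Constants may depend on $n,p,s,R,f,g$.

\section{Three lemmas for weak solutions}
Let $u$ be a weak solution of \eqref{eq-kappa} on $[0,T)$, and let $\psi$ be a smooth free wave. Set
\[
Z=\int u\psi\,dx,\quad Y=\int u\psi_t\,dx,\quad E(t)=\int\big(g\psi(0)-f\psi_t(0)\big)dx+\kappa\int_0^t\!\!\int N\psi\,dxd\tau .
\]
Testing the equation with $\eta(t)\psi$ shows that $Z$ is absolutely continuous and $Z'=E+2Y$. For strong solutions this says $E=\int(u_t\psi-u\psi_t)dx$. If $t_0<t_1<T$ and $\eta\in W^{2,1}(t_0,t_1)$ has $\eta(t_0)=1$ and $\eta(t_1)=\eta'(t_1)=0$, integration by parts gives
\begin{equation}\label{eq-id}
E(t_0)+\kappa\int_{t_0}^{t_1}\eta\int N\psi\,dxdt=\int_{t_0}^{t_1}(2Y\eta'+Z\eta'')dt+Z(t_0)\eta'(t_0).
\end{equation}

\subsection{An a priori bound}
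The first lemma uses the test function method of \cite{YZ,ISW}, which was applied to \eqref{eq-main} in \cite{MT}. We use it to bound the solution, so the sign of $E(0)$ plays no role. Put
\[
P_L(t)=(1+t)^{-m}\int_{|x|\ge t-L}N\,dx .
\]

\begin{lem}\label{lem-apriori}
Let $0<\nu\le1$, $t_1\ge0$ and $\kappa(\Phi(T)-\Phi(t_1))>\nu$. For $\lambda,L>0$ and $\omega\in\Sp$,
\[
\kappa\int_0^{t_1}\!\!\int Ne^{\lambda(x\cdot\omega-t)}dxdt\le C_\lambda\nu^{-2p'},\qquad
\kappa\int_0^{t_1}P_L\,dt\le C_L\nu^{-2p'}.
\]
The constants are independent of $u,t_1,\omega$, and uniform for bounded $\kappa$.
\end{lem}

\begin{proof}
Take $\psi=e^{\lambda(x\cdot\omega-t)}$ and $P=\int N\psi\,dx$. Then $Y=-\lambda Z=\int\psi\,\omega\cdot\nabla u\,dx$. The section of $B_{t+R}$ by the plane $x\cdot\omega=t+R-\rho$ has measure at most $C\rho^m(1+t)^m$. Hence $\int_{B_{t+R}}\psi\,dx\le C(1+t)^m$, and H\"older's inequality yields
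\begin{equation}\label{eq-ZP}
\Phi'|Z|^p\le CP .
\end{equation}
Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\eta=\zeta\big(\kappa(\Phi(t)-\Phi(t_1))/\nu\big)^{2p'}$. Then $|\eta'|+|\eta''|\le C\nu^{-2}\kappa\Phi'\eta^{1/p}$, and the integral of $\kappa\Phi'$ over the support of $\eta'$ is at most $1$. By \eqref{eq-id} with $t_0=0$ and \eqref{eq-ZP},
\[
E(0)+\kappa\int\eta P\,dt\le C\nu^{-2}\Big(\kappa\int\eta P\,dt\Big)^{1/p}.
\]
This proves the first bound. For the second, take $\lambda=1$, integrate in $\omega$, and use $\int_{\Sp}e^{x\cdot\omega}d\omega\ge c(1+|x|)^{-m}e^{|x|}$.
\end{proof}

\subsection{Localization near one ray}
Fix $L\ge R+1$. For $\chi\in C_c^\infty((-L,L)\times\Sp)$, put $\Lambda=\|\chi\|_{C^{n+2}}$ and
\[
\Psi_\chi(t,x)=\J^*[\chi(\cdot-t,\cdot)](x)=(2\pi)^{-m}\int_{\Sp}(\pa_\sigma^m\chi)(x\cdot\omega'-t,\omega')\,d\omega' .
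\]
Here $\pa_\sigma^m$ is the adjoint of $(-\pa_\sigma)^m$, so $\pa_\sigma^m\chi=0$ for $\sigma\le-L$. Thus $\Psi_\chi$ is a smooth free wave that vanishes for $|x|\le t-L$, and $\pa_t\Psi_\chi=-\operatorname{div}\Psi_{\omega\chi}$. Let $E_\chi$ denote $E$ for $\psi=\Psi_\chi$. By the definition of $W_0$,
\begin{equation}\label{eq-E0}
E_\chi(0)=2\iint W_0\chi\,d\sigma d\omega .
\end{equation}

\begin{lem}\label{lem-Psi}
If $t\ge4L$ and $|r-t|\le L$, then
\[
|\Psi_\chi(t,r\omega)-r^{-m}\chi(r-t,\omega)|\le C_L\Lambda t^{-m-1}.
\]
\end{lem}

\begin{proof}
Let $\sigma=r-t$ and $H=\pa_\sigma^m\chi$. With $y\perp\omega$, substitute
\[
\omega'=\Big(1-\frac{|y|^2}{2r}\Big)\omega+\Big(1-\frac{|y|^2}{4r}\Big)^{\frac12}\frac y{\sqrt r},\qquad
d\omega'=r^{-m}\Big(1-\frac{|y|^2}{4r}\Big)^{\frac{n-3}2}dy .
\]
Then $x\cdot\omega'-t=\sigma-|y|^2/2$, so only $|y|^2\le4L$ contributes. Expand $H$ in its second variable at $\omega$. The term of order $r^{-1/2}$ is odd in $y$, and therefore
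\[
r^m\Psi_\chi=(2\pi)^{-m}\int_{\R^{n-1}}H(\sigma-|y|^2/2,\omega)\,dy+O(\Lambda/r).
\]
In polar coordinates the first term is the Riemann--Liouville integral of $H$ of order $m$, which equals $\chi(\sigma,\omega)$.
\end{proof}

The wave $\Psi_\chi$ need not be non-negative when $\chi\ge0$. However, Lemma \ref{lem-apriori} controls the effect of its negative part, and this leads to the optimal constant.

\begin{lem}\label{lem-upper}
Let $\chi\ge0$ and $\iint\chi=1$. Let $\kappa\le\min\{1,\tau_*/2\}$, $t_0\ge4L$, $d\ge\tau_*/2$ and $0<\nu\le1$. If $\kappa(\Phi(T)-\Phi(t_0))>d+\nu$, then
\[
\frac12E_\chi(t_0)\le\Big(\frac2{(p-1)d}\Big)^{\frac1{p-1}}+C_L\Lambda\nu^{-2p'}t_0^{-a/p'} .
\]
\end{lem}

\begin{proof}
Define $t_1$ by $\kappa(\Phi(t_1)-\Phi(t_0))=d$; then $t_1\ge t_0+1$. Put $B=\nu^{-2p'}$ and
\[
D(t)=(1+t)^{-m}\int_{|x|\ge t-L}|\nabla u|\,dx,\qquad Y_1(t)=\iint r^mu_r\,\chi(r-t,\omega)\,drd\omega .
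\]
H\"older's inequality gives $\Phi'D^p\le CP_L$. So, by Lemma \ref{lem-apriori},
\begin{equation}\label{eq-B}
\kappa\int_0^{t_1}(P_L+\Phi'D^p)\,dt\le CB .
\end{equation}
Note that $Y=\int\nabla u\cdot\Psi_{\omega\chi}dx$. For a.e.\ $t\ge t_0$, Lemma \ref{lem-Psi} implies
\[
|Y-Y_1|\le\frac{C\Lambda D}t,\qquad |Y|+|Z|\le C\Lambda D,\qquad \int N\Psi_\chi dx\ge\Phi'|Y_1|^p-\frac{C\Lambda P_L}t .
\]
To bound $Z$ we integrated $u_r$ inward from $r=t+R$. The last estimate uses $r^mN=r^{-a}|r^m\nabla u|^p$ and Jensen's inequality.

Apply \eqref{eq-id} with $\eta=\xi^{p'}$, where $\xi=\kappa(\Phi(t_1)-\Phi(t))/d$ decreases from $1$ to $0$. With $z=\xi^{p'-1}|Y_1|$, the principal terms satisfy
\[
2|Y_1\eta'|-\kappa\eta\Phi'|Y_1|^p=|\xi'|\,(2p'z-d\,z^p)\le2|\xi'|\Big(\frac2{(p-1)d}\Big)^{\frac1{p-1}} .
\]
Since $\int|\xi'|dt=1$, it remains to estimate three errors.

First, $\kappa\int_{t_0}^{t_1}\Lambda P_L\,t^{-1}dt\le C\Lambda B/t_0$.

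Second, $|\eta''|+|\eta'|/t\le Ct_0^{-a}\xi^{p'-2}|\xi'|$ and $p'(p'-2)>-1$. Hence, by \eqref{eq-B},
\begin{align*}
\Lambda\int_{t_0}^{t_1}D\Big(|\eta''|+\frac{|\eta'|}t\Big)dt
&\le C\Lambda t_0^{-a}\Big(\int_{t_0}^{t_1}D^p|\xi'|dt\Big)^{\frac1p}\Big(\int_0^1\xi^{p'(p'-2)}d\xi\Big)^{\frac1{p'}}\\
&\le C\Lambda Bt_0^{-a}.
\end{align*}

Third, \eqref{eq-B} gives $|E_\chi|\le C\Lambda B$ on $[0,t_1]$. As $Z'=E_\chi+2Y$, it also gives
\[
|Z(t_0)|\le\int_{t_0}^{t_0+1}(|Z|+|Z'|)dt\le C\Lambda B(t_0^a/\kappa)^{1/p}.
\]
Since $|\eta'(t_0)|\le C\kappa t_0^{-a}$, the boundary term is at most $C\Lambda Bt_0^{-a/p'}$.
\end{proof}

\section{Lemmas for strong solutions}
\subsection{Linear and nonlinear estimates}
We start with a local energy estimate of Morawetz and Keel--Smith--Sogge type; compare \cite{KSS,HWY}. We include a proof that covers $n=2$.

\begin{lem}\label{lem-lin}
Let $I=[t',t'']$ and $q=b(t)+V(|x|)>0$, where $b,V\ge0$ and $V$ is non-increasing. Let $v$ be supported in $I\times B_{R'}$, and suppose $[q]:=\int_Ib\,dt+\int_0^{R'}V\,dr<\infty$. Then
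\[
\tn v:=\|\pa v\|_{L^\infty L^2}+[q]^{-\frac12}\|q^{\frac12}\pa v\|_{L^2L^2}
\le C\|\pa v(t')\|_{L^2}+C[q]^{\frac12}\|q^{-\frac12}\Box v\|_{L^2L^2},
\]
with $C=C(n)$. If the right side is finite, then $\pa v\in C(I;L^2)$.
\end{lem}

\begin{proof}
By approximation we may take $v$ smooth. Let $G=\Box v$ and $k=\frac12(\J v_t-\pa_\sigma\J v)$. By \eqref{eq-J}, $v_t=\J^*k$, $\nabla v=-\J^*(\omega k)$ and $(\pa_t+\pa_\sigma)k=\frac12\J G$. Thus $|k(t,\sigma,\omega)|\le H(\sigma-t,\omega)$, where
\[
H(\sigma,\omega)=|k(t',\sigma+t',\omega)|+\int_I|\J G(\tau,\sigma+\tau,\omega)|\,d\tau .
\]
If $\phi(t,x)$ is supported in $I\times B_\rho$, then
\begin{equation}\label{eq-Jloc}
\|\J\phi\|_{L^1_\sigma L^2_{t,\omega}}\le C\rho^{1/2}\|\phi\|_{L^2L^2}.
\end{equation}
Indeed, use the Cauchy--Schwarz inequality for $|\sigma|\le2\rho$ and \eqref{eq-tail} elsewhere. The dual of \eqref{eq-Jloc} gives $\|\pa v\|_{L^2(I\times B_\rho)}\le C\rho^{1/2}\|H\|_{L^2}$. Also $\|\pa v(t)\|_{L^2}\le C\|H\|_{L^2}$. Summing over the annuli $A_j=\{2^{j-1}\le|x|<2^j\}$ that meet $B_{R'}$, and using $\sum2^jV(2^{j-1})\le4[q]$, we obtain $\tn v\le C\|H\|_{L^2}$.

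Now split $G=bG/q+VG/q$. Minkowski's inequality and \eqref{eq-Jloc} show that
\[
\|H\|_{L^2}\le C\|\pa v(t')\|_{L^2}+C\|bG/q\|_{L^1L^2}+C\sum_j2^{j/2}\|VG/q\|_{L^2(I\times A_j)} .
\]
By Cauchy--Schwarz, the last two terms are at most $C[q]^{1/2}\|q^{-1/2}G\|_{L^2L^2}$.
\end{proof}

In case (I) we must take more than $p$ derivatives of the nonlinearity. For scalar functions, estimates of this kind are due to Bourdaud-Meyer \cite{BM} and Kateb \cite{Kat}. We need a vector-valued version. Write $\Delta_h\phi(y)=\phi(y+h)-\phi(y)$ and $d\mu=|h|^{-1-2s}dh$. We use the standard fact that a Besov norm of positive order, on $\R$ or on an interval, can be computed with differences of any larger order \cite[\S\S2.5.12, 3.4.2]{Tri}.

\begin{lem}\label{lem-comp}
In case (I), every $\phi\in H^s(\R;\R^n)$ satisfies $\||\phi|^p\|_{H^s}\le C\|\phi\|_{L^\infty}^{p-1}\|\phi\|_{H^s}$.
\end{lem}

\begin{proof}
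Assume $\|\phi\|_{L^\infty}=1$ and put $K=\|\phi\|_{H^s}^2$. Note that $\phi\in C^1$, since $s>3/2$. For $\ell\ge2$ we have $\|\phi\|_{L^\ell}^\ell+\iint|\Delta_h^3\phi|^\ell d\mu dy\le CK$, which is a bound in $B^{2s/\ell}_{\ell,\ell}$. With $e_h=\Delta_h\phi-h\phi'$, it follows that
\begin{align}
\iint|\Delta_h\phi|^\ell d\mu dy&\le CK\qquad(\ell>2s),\label{eq-b1}\\
\iint\big(|e_h|^\ell+|h\Delta_h\phi'|^\ell\big)d\mu dy&\le CK\qquad(\max\{2,s\}<\ell<2s).\label{eq-b2}
\end{align}
Let $F(\xi)$ be $|\xi|^p$ times a smooth cutoff equal to $1$ on the unit ball. Then $|D^jF(\xi)|\le C|\xi|^{p_0-j}$ for $0\le j\le3$, and $DF$ is bounded and H\"older continuous of order $p_0-1$. Therefore, with $\phi,\phi'$ evaluated at $y$,
\[
F(\phi(y+h))=F(\phi+h\phi')+DF(\phi)e_h+O\big((|\Delta_h\phi|+|e_h|)^{p_0-1}|e_h|\big).
\]
Forming third differences, we get
\begin{align*}
|\Delta_h^3F(\phi)|\le{}&C|\Delta_h^3\phi|+C\sum_{j=1}^3\big(|e_{jh}|^{p_0}+|\Delta_{jh}\phi|^{p_0-1}|e_{jh}|\big)\\
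&+C\min\big\{|h\phi'|^{p_0},\ |h\phi'|^3|\phi|^{p_0-3}\big\}.
\end{align*}
We show that the square of each term has integral at most $CK$ with respect to $d\mu dy$. For $|e_{jh}|^{p_0}$, use \eqref{eq-b2} with $\ell=2p_0$. For the product, choose $\ell_2$ slightly above $\max\{2,s\}$ and define $\ell_1$ by $(2p_0-2)/\ell_1+2/\ell_2=1$. Then $\ell_1>2s$ because $s<p_0+1$, so H\"older's inequality, \eqref{eq-b1} and \eqref{eq-b2} apply.

For the last term, integration in $h$ gives $C|\phi'|^{2s}|\phi|^{-\alpha}$, where $\alpha=2(s-p_0)\in(0,1)$. Given $y$ with $A=|\phi'(y)|>0$, let $I$ be the largest interval centered at $y$ on which $|\phi'-\phi'(y)|\le A/2$. On $I$, the component of $\phi$ in the direction of $\phi'(y)$ has slope at least $A/2$. Hence $A|I|\le4$ and
\[
\int_I|\phi'|^{2s}|\phi|^{-\alpha}\le CA^{2s-\alpha}|I|^{1-\alpha}=C(A|I|)^{2p_0}|I|^{1-2s}.
\]
Fix $\ell$ with $\max\{2,s\}<\ell<2s-1$; then $\ell<2p_0$. Since $\phi'$ oscillates by at least $A/2$ on $I$, Morrey's inequality bounds the right side by
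\[
C(A|I|)^\ell|I|^{1-2s}\le C\iint_{I\times I}\frac{|\phi'(y_1)-\phi'(y_2)|^\ell}{|y_1-y_2|^{1+2s-\ell}}\,dy_1dy_2 .
\]
Any compact subset of $\{\phi'\ne0\}$ is covered by finitely many such intervals, with no point in more than two of them. Summing and using \eqref{eq-b2} completes the proof.
\end{proof}

In the rest of this section we are in case (I) or (II). Call $v$ \emph{regular} if $v\in C_tH^{s+1}\cap C_t^1H^s\cap C_t^2L^2$, $v=0$ for $|x|>t+R$, and $v$ is radial in case (II). Let $\Gamma$ run over the identity and Klainerman's vector fields \cite{Kla},
\[
\pa_t,\quad\pa_j,\quad\Omega_{ij}=x_i\pa_j-x_j\pa_i,\quad t\pa_j+x_j\pa_t,\quad t\pa_t+x\cdot\nabla .
\]
Let $(Q_y)_{y\in\R}$ run over the flows of the $\pa_j$ and the $\Omega_{ij}$, and put $\Delta_{h,Q}v=v\circ Q_h-v$. We denote by $\D v$ the collection of all $\Gamma v$, together, in case (I) only, with all $\Delta_{h,Q}^3v$ regarded as elements of $L^2(\{|h|<1\},d\mu)$. Set
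\[
\|v(t)\|_X=\|\pa\D v(t)\|_{L^2},\qquad
\varrho(r)=\begin{cases}\max\{1,r^m\}&\text{in case (I)},\\ \max\{r^{m-1/4},r^m\}&\text{in case (II)}.\end{cases}
\]
Lemma \ref{lem-lin} applies to $\D v$ with $R'=t''+R+3$, and
\begin{equation}\label{eq-rho}
\int_0^{t+R+3}\varrho^{1-p}dr\le C(1+\Phi(t)).
\end{equation}

\begin{lem}\label{lem-nonlin}
Let $u,v$ be regular and $\Box v=\kappa|\nabla u|^p$. Suppose that $\kappa|\nabla u|^{p-1}\le q=b(t)+c\varrho^{1-p}$, with $b\ge0$ and a constant $c>0$. Then, at each time,
\[
\|q^{-1/2}\Box\D v\|_{L^2}\le C\|q^{1/2}\pa\D u\|_{L^2}.
\]
\end{lem}

\begin{proof}
The chain rule and the commutation relations give $|\Box\Gamma v|\le Cq|\pa\D u|$. In case (I), fix $x$ and put $\phi(y)=\nabla(u\circ Q_y)(x)$. Since $Q_y$ is a Euclidean motion,
\[
|\phi(y)|=|\nabla u|(Q_yx),\qquad|\Delta_h^3\phi(y)|=|\nabla\Delta_{h,Q}^3u|(Q_yx).
\]
Moreover, $q(Q_yx)$ is comparable to $q(x)$ for $|y|\le5$. Apply Lemma \ref{lem-comp} to $\phi$ times a cutoff supported in $(-5,5)$ and equal to $1$ on $[-4,4]$. This gives
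\[
\int_{-1}^1\int_{|h|<1}|\Box\Delta_{h,Q}^3v|^2(Q_yx)\,d\mu dy\le Cq(x)^2\int_{-5}^5|\pa\D u|^2(Q_yx)\,dy .
\]
Divide by $q(x)$ and integrate in $x$.
\end{proof}

\subsection{Pointwise estimates}
Part (d) below justifies the equation along outgoing rays. For smooth nonlinearities this reduction is classical; see \cite{Hor,KMS}. Here $\Delta_\omega u$ need not be bounded, so we first average in $\omega$.

\begin{lem}\label{lem-point}
There is $\gamma\in(0,1)$ such that the following hold for regular $u,v$.
\begin{itemize}
\item[(a)] $\|r^m\pa v\|_{C^\gamma([1,\infty)\times\Sp)}\le C\|v\|_X$ and $\|\varrho\,\pa v\|_{L^\infty}\le C\|\pa v\|_{L^2}^\gamma\|v\|_X^{1-\gamma}$.
\item[(b)] $\varrho|\pa v|\le C(1+|t-r|)^{-\gamma}\|v\|_X$.
\item[(c)] $r^m(|v_t+v_r|+|\nabla v-\omega v_r|)\le Ct^{-\gamma}\|v\|_X$ for $r\ge t/2\ge1$.
\item[(d)] Let $2\le t\le t'\le2t$ and $\sigma\ge-t/2$. Suppose that $\Box v=\kappa|\nabla u|^p$ with any $\kappa\ge0$, and that $\|v\|_X\le A$ and $\|u\|_X\le B$ on $[t,t']$. Then, at $(\sigma,\omega)$,
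\[
\Big|w_v(t')-w_v(t)-\frac\kappa2\int_t^{t'}\Phi'|w_u|^pd\tau\Big|\le Ct^{-\gamma}(A+\kappa t^{1-a}B^p).
\]
\end{itemize}
\end{lem}

\begin{proof}
We decrease $\gamma$ finitely many times without comment.

(a) In case (I), the translations give $\|\pa v\|_{H^s}\le C\|v\|_X$. By interpolation between integer orders, this bounds $r^m\pa v$ in $H^s((1,\infty);L^2(\Sp))$. For a rotation, $(\pa v)(Q_yx)$ differs from $\pa(v\circ Q_y)(x)$ by an orthogonal matrix that is smooth in $y$. Hence $\||\Omega_{ij}|^s\pa v\|_{L^2}\le C\|v\|_X$. Each $\Omega_{ij}$ preserves the eigenspaces of $\Delta_\omega=\sum_{i<j}\Omega_{ij}^2$, and Jensen's inequality on each eigenspace gives
\[
\|(-\Delta_\omega)^{s/2}\phi\|_{L^2}^2\le C\sum_{i<j}\||\Omega_{ij}|^s\phi\|_{L^2}^2 .
\]
So $r^m\pa v$ is bounded in $H^s((1,\infty)\times\Sp)$, which embeds in $C^\gamma$ because $s>n/2$. In case (II), $r^mv_t$ and $r^mv_r$ are bounded in $H^1(1,\infty)\subset C^{1/2}$. This proves the first estimate. For $r\ge1$ the second follows by interpolation with $L^2$.

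For $r\le1$ we have
\begin{equation}\label{eq-origin}
\varrho|\pa v|\le C\|\pa v\|_{L^2(B_2)}^\gamma\|\pa v\|_{H^s}^{1-\gamma}.
\end{equation}
In case (I) this is again interpolation. In case (II), apply to a cutoff of $|\pa v|$ the geometric mean of the radial inequalities $r^m|\phi|\le C\|\phi\|_{L^2}^{1/2}\|\nabla\phi\|_{L^2}^{1/2}$ and $r^{m-1/2}|\phi|\le C\|\nabla\phi\|_{L^2}$.

(b) By (a) and the support condition, we may assume $t-r\ge4$. Let $H(r)=\|\pa v(t,r\,\cdot)\|_{L^2(\Sp)}^2$. For $r'>r$,
\[
r^{2m}H(r)\le (r')^{2m}H(r')+2\int_{r\le|x|\le r'}|\pa v||\nabla\pa v|\,dx .
\]
Average over $r'\in[r,(t+r)/2]$ and use $|t-|x||\,|\nabla\pa v|\le C|\pa\D v|$. We get $r^{2m}H(r)\le C\|v\|_X^2/(t-r)$ for all $r<t$. For $r\ge1$, interpolate this with the H\"older bound on $\Sp$. For $r\le1$, integrate it over $(0,2)$ and use \eqref{eq-origin}.

(c) Integrating inward from $r=t+R$ gives
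\begin{equation}\label{eq-Gv}
r^m\|\Gamma v(t,r\,\cdot)\|_{L^2(\Sp)}\le Ct^{1/2}\|v\|_X\qquad(r\ge t/2\ge1).
\end{equation}
Also $t(|v_t+v_r|+|\nabla v-\omega v_r|)\le C\sum|\Gamma v|$. So the left side of (c) has $L^2(\Sp)$ norm at most $Ct^{-1/2}\|v\|_X$. Interpolate with (a).

(d) Along the ray $r=\tau+\sigma$,
\begin{equation}\label{eq-ray}
2\pa_\tau w_v=r^m\Box v+mr^{m-1}(v_t+v_r)+r^{m-2}\Delta_\omega v .
\end{equation}
By (b), (c) and $|r^{-a}-\Phi'(\tau)|\le Ct^{-a-1}(1+|\sigma|)$,
\[
r^m\Box v=\kappa r^{-a}|r^m\nabla u|^p=\kappa\Phi'|w_u|^p+O(\kappa t^{-a-\gamma}B^p).
\]
Average \eqref{eq-ray} against a smooth probability density on the cap of radius $\delta$ about $\omega$, and integrate over $[t,t']$. The resulting identity holds for a.e.\ $\sigma$, hence for all $\sigma$ by continuity. By (c), the second term on the right contributes $O(t^{-\gamma}A)$. In the third we move $\Delta_\omega$ onto the density; by \eqref{eq-Gv} it contributes $O(t^{-1/2}\delta^{-2-m}A)$. By (a), removing the averages from $w_v$ and $|w_u|^p$ costs $O(\delta^\gamma(A+\kappa t^{1-a}B^p))$. Choose $\delta^{2+m}=t^{-1/4}$.
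\end{proof}

\subsection{Local existence and growth of the norm}
\begin{lem}\label{lem-local}
For every $\kappa>0$, \eqref{eq-kappa} has a maximal strong solution $u$ on some interval $[0,T)$. Strong solutions are unique, forward and backward in time. The solution is regular, and $\|u(t)\|_X$ is continuous, and unbounded if $T<\infty$.

Moreover, there is $c_0>0$ with the following property. If $\kappa|\nabla u|^{p-1}\le b(t)+c\varrho^{1-p}$ on $[t',t'']\subset[0,T)$, where $b\ge0$ and $0<c(1+\Phi(t''))\le c_0$, then
\begin{equation}\label{eq-growth}
\|u(t'')\|_X\le C\exp\Big(C\int_{t'}^{t''}b\,dt\Big)\|u(t')\|_X .
\end{equation}
\end{lem}

\begin{proof}
The Picard iterates are supported in $|x|\le t+R$. In case (I), Lemma \ref{lem-comp} on coordinate lines gives $\|N\|_{H^s}\le C\|\nabla u\|_{L^\infty}^{p-1}\|\nabla u\|_{H^s}$. So on a short interval the iterates have $\pa u$ bounded in $L^\infty H^s$, and they converge in the energy norm. The limit has $N\in L^\infty H^s\cap C_tL^2$, and is therefore regular.

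In case (II) we argue as in \cite{HWY}. If $\|\pa u\|_{H^1}\le B$, the radial inequalities give
\[
\kappa|\nabla u|^{p-1}\le q:=C\kappa B^{p-1}\big(\varrho(\delta)^{1-p}+\varrho^{1-p}1_{\{r<\delta\}}\big).
\]
We make $[q]$ small by choosing first $\delta$ and then the time interval small. The initial value of $u_{tt}$ is in $L^2$ by Hardy's inequality. For $B$ large in terms of the data, Lemma \ref{lem-lin} then shows that the iterates satisfy $\tn u+\tn{\pa u}\le B$ and converge in $\tn{\cdot}$. The same lemma shows that the limit is regular.

In both cases the existence time depends only on $\kappa$ and a bound for the initial $\|\pa u\|_{H^s}$, which gives the continuation criterion. The estimate for differences gives uniqueness in both time directions. Since the supports are bounded, $\|u(t)\|_X$ is continuous, and $\varrho^{(1-p)/2}\pa\D u\in L^2L^2$ on compact subintervals of $[0,T)$.

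For \eqref{eq-growth}, let $q=b+c\varrho^{1-p}$. By \eqref{eq-rho}, $[t',t'']$ splits into at most $1+c_0^{-1}\int b$ intervals on which $[q]\le Cc_0$. On each of them, Lemmas \ref{lem-lin} and \ref{lem-nonlin} give $\tn{\D u}\le C\|u\|_X+C[q]\tn{\D u}$, with $\|u\|_X$ taken at the left endpoint. For small $c_0$ we absorb the last term and iterate.
\end{proof}

\section{Proof of the theorems}
\subsection{Proof of Theorem \ref{thm-all}}
Let $u$ be a global weak solution, and take $\psi=e^{\lambda(x\cdot\omega-t)}$ with $\lambda>0$. Since $\Phi(\infty)=\infty$, Lemma \ref{lem-apriori} gives $\iint N\psi\,dxdt<\infty$. So $E(t)$ has a finite limit $E_\infty$. From $Z'+2\lambda Z=E$ we get $Z(t)\to E_\infty/(2\lambda)$. But $\int_0^\infty\Phi'|Z|^pdt<\infty$ by \eqref{eq-ZP}. Hence $E_\infty=0$, that is,
\[
\kappa\iint Ne^{\lambda(x\cdot\omega-t)}dxdt=\int e^{\lambda\sigma}(\pa_\sigma\mathcal Rf-\mathcal Rg)(\sigma,\omega)\,d\sigma\qquad\text{for all }\lambda>0 .
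\]
By uniqueness of the Laplace transform, the image of the measure $N\,dxdt$ under $(t,x)\mapsto x\cdot\omega-t$ is supported in $[-R,R]$. As $N\ge0$, we get $N=0$ a.e.\ on $\{x\cdot\omega-t<-R\}$. Using both $\omega$ and $-\omega$, we see that $\nabla u=0$ for $t>R$. Hence $u=0$ for $t>R$.

If $\nabla u$ is locally bounded, then $u$ has finite energy and $|\Box u|\le C|\nabla u|$. The backward energy estimate and Gronwall's inequality give $f=g=0$. If $u$ is a strong solution, backward uniqueness gives the same. This contradicts Assumption \ref{asum}. \qed

\subsection{Proof of Theorem \ref{thm-weak}}
Otherwise there are $d>\tau_*$ and $\nu\in(0,1]$ such that $\kappa\Phi(T_\ep)>d+2\nu$ along a sequence $\ep\to0$. Fix $L$, $\chi$ and $t_0$ as in Lemma \ref{lem-upper}. Condition \eqref{eq-H} says that $\kappa\int_0^{t_0}\!\int N\to0$, so $E_\chi(t_0)\to2\iint W_0\chi$ by \eqref{eq-E0}. In Lemma \ref{lem-upper}, let $\ep\to0$ and then $t_0\to\infty$. We obtain
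\[
\iint W_0\chi\le\Big(\frac2{(p-1)d}\Big)^{\frac1{p-1}}<M .
\]
This fails when $\chi$ is concentrated near a maximum point of $W_0$. \qed

\subsection{Reduction to an intermediate time}
We now assume (I) or (II) and write $w=w_u$. Let $t_0=\kappa^{-J}$, where $J=1$ if $a<1$, and $J\ge1$ is to be chosen if $a=1$. In both cases
\[
\theta:=\kappa(1+\Phi(t_0))\to0\qquad\text{as }\kappa\to0 .
\]
We show that $T(\ep)>t_0$ for small $\ep$, and that there is $\beta\in(0,\gamma/2)$, \emph{independent of $J$}, such that
\begin{equation}\label{eq-red}
\kappa\big(\Phi(T(\ep))-\Phi(t_0)\big)=\tau_\kappa+O(t_0^{-\beta}),
\end{equation}
where
\[
\tau_\kappa=\frac2{(p-1)M_\kappa^{p-1}},\qquad M_\kappa=\max_{\sigma\ge-t_0/2,\ \omega\in\Sp}w(t_0,\sigma,\omega).
\]
Below, $\kappa$ is small depending on $J$ and $\beta$, but the constants do not depend on them. We put $\nu=t_0^{-\beta}$.

\subsubsection*{Step 1}(The interval $[0,t_0]$)
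By conservation of energy, $\|u_0(t)\|_X$ is constant. Consider an interval $[0,t]\subset[0,t_0]$ on which $\|u\|_X\le2\|u_0\|_X$. By Lemma \ref{lem-point}(a), $q=C\kappa\varrho^{1-p}$ dominates both $\kappa|\nabla u|^{p-1}$ and $\kappa|\nabla u_0|^{p-1}$ there, and $[q]\le C\theta$. Lemmas \ref{lem-lin} and \ref{lem-nonlin} give
\[
\tn{\D u_0}\le C,\qquad\tn{\D(u-u_0)}\le C\kappa+C\theta\tn{\D u},\qquad\kappa\tn{\D u_1}\le C\theta .
\]
Hence $\tn{\D(u-u_0)}\le C\theta$. By continuity, $T(\ep)>t_0$ and these bounds hold on $[0,t_0]$.

The remainder $u_2=u-u_0-\kappa u_1$ has zero data and satisfies $|\Box u_2|\le Cq|\nabla(u-u_0)|$. So $\tn{u_2}\le C\theta^2$, while $\|u_2\|_X\le C\theta$. By Lemma \ref{lem-point}(a),
\begin{equation}\label{eq-exp}
w(t_0)=w_{u_0}(t_0)+O(\theta),\qquad w(t_0)=w_{u_0}(t_0)+\kappa w_{u_1}(t_0)+O(\theta^{1+\gamma}),
\end{equation}
uniformly for $\sigma\ge-t_0/2$.

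Next, $E_\chi=\int(u_t\Psi_\chi-\nabla u\cdot\Psi_{\omega\chi})dx$. So Lemma \ref{lem-Psi} gives, for $t\ge4L$,
\begin{equation}\label{eq-Ew}
E_\chi(t)=2\iint w(t)\chi\,d\sigma d\omega+O\big(\Lambda t^{-1}\|\pa u(t)\|_{L^2}\big).
\end{equation}
Lemma \ref{lem-point}(d) with $\kappa=0$, summed over dyadic intervals, shows that $w_{u_0}(t)$ converges at the rate $t^{-\gamma}$. Formula \eqref{eq-Ew} also holds for $u_0$, for which $E_\chi$ is constant. By \eqref{eq-E0} the limit is therefore $W_0$:
\begin{equation}\label{eq-free}
w_{u_0}(t)=W_0+O(t^{-\gamma})\qquad(t\ge2,\ \sigma\ge-t/2).
\end{equation}
Fix $L\ge R+1$ so that $W_0\le M/2$ for $|\sigma|\ge L-1$. Then
\begin{equation}\label{eq-Mk}
M_\kappa=M+O(\theta+t_0^{-\gamma}),
\end{equation}
and the maximum $M_\kappa$ is attained in $\{|\sigma|\le L-1\}$.

\subsubsection*{Step 2}(Lower bound)
Let $y$ solve $y'=\frac\kappa2\Phi'y^p$ with $y(t_0)=M_\kappa+\nu$. Define $t_1$ by $y(t_1)^{1-p}=\nu$. Then
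\[
\kappa(\Phi(t_1)-\Phi(t_0))=\tfrac2{p-1}\big((M_\kappa+\nu)^{1-p}-\nu\big)=\tau_\kappa+O(\nu).
\]
In particular $\kappa t_1^{1-a}\le C\kappa(1+\Phi(t_1))\le C$. We claim that $T(\ep)>t_1$. Put $B=t_0^{\gamma/(2p)}$, and suppose that $\|u\|_X\le B$ on $[t_0,t_2]$, where $t_2\le t_1$ and $t_2<T(\ep)$.

The ray with parameters $(\sigma,\omega)$ enters the region $\{t\ge t_0,\ r\ge t/2\}$ at the time $t'=\max\{t_0,-2\sigma\}$. If $t'\le t_2$, then $-C\le w(t')\le M_\kappa$. This follows from Step 1 if $t'=t_0$, and otherwise from the bound $|w(t')|\le CBt_0^{-\gamma}$ of Lemma \ref{lem-point}(b). On $[t',t_2]$, put
\[
\tilde w(t)=w(t')+\frac\kappa2\int_{t'}^t\Phi'|w|^pd\tau .
\]
Summing Lemma \ref{lem-point}(d) over dyadic intervals gives
\[
|w-\tilde w|\le CB^pt_0^{-\gamma}=Ct_0^{-\gamma/2}\le\nu .
\]
Hence $z=\max\{\tilde w,0\}+\nu$ satisfies $z'\le\frac\kappa2\Phi'z^p$ a.e., and $z(t')\le y(t')$. By comparison, $w\le z\le y$. Since $\tilde w$ is non-decreasing, we also have $w\ge-C$.

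As $y\ge M/2$, parts (c) and (b) of Lemma \ref{lem-point} now give
\[
r^m|\nabla u|\le Cy(t)\quad(r\ge t/2),\qquad\varrho|\nabla u|\le Ct_0^{-\gamma/2}\quad(r\le t/2).
\]
So on $[t_0,t_2]$ we may use \eqref{eq-growth} with
\[
b=C\kappa\Phi'y^{p-1}=2Cy'/y,\qquad c=C\kappa t_0^{-\gamma(p-1)/2},
\]
because $c(1+\Phi(t_1))\to0$. We obtain
\[
\|u\|_X\le C\big(y(t_1)/y(t_0)\big)^{C}\le C\nu^{-C_1}\qquad\text{on }[t_0,t_2].
\]
Choose $\beta$ with $\beta C_1<\gamma/(2p)$. Then the right side is at most $B/2$ for small $\kappa$. Continuity and Lemma \ref{lem-local} prove the claim, and hence the lower bound in \eqref{eq-red}.

\subsubsection*{Step 3}(Upper bound)
Choose $\chi\ge0$ with $\iint\chi=1$, supported within distance $\nu^{1/\gamma}$ of a point where $w(t_0)=M_\kappa$, and such that $\Lambda\le C\nu^{-(2n+2)/\gamma}$. Decrease $\beta$ so that
\[
\beta\big(1+2p'+(2n+2)/\gamma\big)\le a/p' .
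\]
Then $\Lambda\nu^{-2p'}t_0^{-a/p'}\le C\nu$. By Step 1 and Lemma \ref{lem-point}(a), $w(t_0)$ is bounded in $C^\gamma$. Thus \eqref{eq-Ew} gives $\frac12E_\chi(t_0)\ge M_\kappa-C\nu$.

Suppose that $d\ge\tau_\kappa$ and $\kappa(\Phi(T(\ep))-\Phi(t_0))>d+\nu$. Lemma \ref{lem-upper} yields
\[
M_\kappa\le\Big(\frac2{(p-1)d}\Big)^{\frac1{p-1}}+C\nu,
\]
so $d\le\tau_\kappa+C\nu$. This proves \eqref{eq-red}. The step applies to any weak solution that agrees with $u$ on $[0,t_0]$, which justifies Remark \ref{rem-class}.

\subsection{Critical cases}
Let $a=1$. Then $p>m$ exactly when $n\le4$, so the hypothesis of Theorem \ref{thm-crit} puts us in case (I) or (II).

Lemmas \ref{lem-lin} and \ref{lem-nonlin} with $q=C\varrho^{1-p}$ give $\|u_1(t)\|_X\le C\ln(2+t)$. By Lemma \ref{lem-point}(d) and \eqref{eq-free}, for $2\le t\le t'\le2t$ and $\sigma\ge-t/2$,
\[
\big|w_{u_1}(t')-w_{u_1}(t)-\tfrac12|W_0|^p\ln(t'/t)\big|\le Ct^{-\gamma}\ln t .
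\]
So the limit $W_1$ exists locally uniformly, and it is continuous.

Choose $J=2/\beta$. Then $t_0^{-\gamma}\le t_0^{-\beta}=\kappa^2$. Also $\theta=O(\kappa\ln(1/\kappa))$, so $\theta^{1+\gamma}=o(\kappa)$. By \eqref{eq-exp} and \eqref{eq-free}, uniformly for $|\sigma|\le L$,
\[
w(t_0)=W_0+\tfrac\kappa2|W_0|^p\ln t_0+\kappa W_1+o(\kappa).
\]
For small $\kappa$, the map $\xi\mapsto\xi+\frac\kappa2|\xi|^p\ln t_0$ has derivative at least $\frac12$ on the range of $W_0$. Therefore
\[
M_\kappa\le M+\tfrac\kappa2M^p\ln t_0+\kappa\max_{|\sigma|\le L}\Big(W_1-\frac{M-W_0}{2\kappa}\Big)+o(\kappa).
\]
By compactness, the maximum tends to $M_1$ as $\kappa\to0$. Evaluating $w(t_0)$ at a point where $W_0=M$ and $W_1=M_1$ gives the reverse inequality. Hence
\[
M_\kappa=M+\tfrac\kappa2M^p\ln t_0+\kappa M_1+o(\kappa),
\]
and Taylor's formula gives
\[
\tau_\kappa=\tau_*-2M^{-p}(M_\kappa-M)+O(\theta^2)=\tau_*-\kappa\ln t_0-2\kappa M^{-p}M_1+o(\kappa).
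\]
Insert this in \eqref{eq-red}, where $\Phi(t)=\ln(1+t)$. The terms in $\ln t_0$ cancel, and
\[
\ln T(\ep)=\frac{\tau_*}\kappa-\frac{2M_1}{M^p}+o(1).
\]
Since $\tau_*=(n-1)M^{1-p}$, this is \eqref{eq-crit}, and Theorem \ref{thm-crit} is proved. \qed

\subsection{Subcritical cases}
Let $a<1$. Then $t_0=\kappa^{-1}$ and $\theta\le C\kappa^a$. By \eqref{eq-red} and \eqref{eq-Mk},
\[
\kappa\,\frac{(1+T(\ep))^{1-a}-1}{1-a}=\tau_*+O\big(\kappa^{\min\{a,\beta\}}\big).
\]
Therefore
\[
T(\ep)=\Big(\frac{(1-a)\tau_*}{\kappa}\Big)^{\frac1{1-a}}\Big(1+O\big(\kappa^{\min\{a,\beta\}}\big)\Big).
\]
This is \eqref{eq-sub}, and Theorem \ref{thm-sub} is proved. \qed

\end{document}
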